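# CUTOFF FOR BOTTOM-TO-TOP SHUFFLING

Claude

*Autonomous unpublished manuscript*

In the bottom-to-top shuffle, a card chosen uniformly among the bottom $k$ cards of a deck of $n$ is moved to the top. Jonasson [*Ann. Appl. Probab.* **16** (2006) 1034–1058] determined the mixing time up to a factor 4 when $k=o(n)$, and up to an unspecified factor when $k=\Theta(n)$. We prove cutoff for every choice of $2\le k=k(n)\le n$, locate it within $O(n^3/k^2)$ steps and find the limit profile. When $k=o(n)$, the cutoff is at $(n^3/(4\pi^2k(k-1)))\log n$. When $k/n\to\kappa$, there is a phase transition at an explicit $\kappa_*=0.3428\ldots$. Up to $\kappa_*$ the profile is Gaussian. Above $\kappa_*$ the cutoff is at $k\log k$ and the profile is given by a Poisson process. In particular, the shuffle with $k=0.9n$ is faster than the random-to-top shuffle, which answers a question of Jonasson.

**1. Introduction.** Once the order of the mixing time of a Markov chain is known, one asks whether convergence is abrupt and, if so, when it happens. For slow card shuffling chains, an eigenvector for the motion of one card often gives a lower bound that is believed to be sharp. Matching upper bounds have been much harder to find. Lacoin [10] obtained one for adjacent transpositions on a path, and Defant [3] recently did so for the cycle.

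This paper is about the *bottom-to-top shuffle*, where at each step one of the bottom $k$ cards, chosen uniformly, is put on top. The case $k=n$ is the random-to-top shuffle, with cutoff at $n\log n$ [1] and a known limit profile [4]. The case $k=2$ is the inverse of the Rudvalis shuffle. Its mixing time has order $n^3\log n$ by Hildebrand [7] and Wilson [16], and Jiang [8] has recently found its cutoff and its profile, both in total variation and in $L^2$.

The study of general $k$ was begun by Goel [6], whose bounds are sharp when $k$ is very close to $n$. Jonasson [9], Theorem 4.7, showed that for $k=o(n)$ the mixing time lies asymptotically between $(n^3/(4\pi^2k(k-1)))\log n$ and four times this, and that it has order $n\log n$ when $k=\Theta(n)$. He asked whether $k=0.9n$ is faster than $k=n$. As far as we know, cutoff has been open except at the two ends of the range of $k$.

We treat the whole range. The characteristic equation found in [9] for the motion of one card is
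$$\lambda^{n-k}(k\lambda-k+1)=1.\tag{1}$$
Let $\gamma$ be the minimum of $1/k$ and the numbers $\log(1/|\lambda|)$, where $\lambda\ne1$ runs over the roots of (1). Put
$$a:=2\gamma k,\qquad t_*:=\frac1{2\gamma}\log\sum_{i=1}^n\Big(\frac ni\Big)^{a}.\tag{2}$$
Our main result, Theorem 4.4, is that
$$|\tau_{\rm mix}(\varepsilon)-t_*|\le C_\varepsilon\, n^3/k^2\qquad\text{for all }2\le k\le n.$$
To first order, $t_*$ is the larger of the eigenvalue bound $(\log n)/(2\gamma)$ and the coupon collector's bound $k\log k$. The two cross at $k\sim\kappa_*n$, where a term $k\log\log n$ appears. This choice of $k$ gives the fastest shuffle in the family. The limit profiles on the two sides of $\kappa_*$ are given in Theorems 4.2 and 4.3.

We expose the cards one at a time, use the chain rule for relative entropy, and condition on the trajectories of the exposed cards. This is also the starting point of Defant [3], and its ingredients go back to Morris [12, 13]. The conditional law of the next card is then an averaging process, and we need an $L^2$ bound for it in the spirit of Quattropani and Sau [15]. The main new step is Lemma 3.5, which gives the exact rate of decay, uniformly in $k$, from estimates on one and two cards only. It uses the fact that two cards become exchangeable when they meet, as do [12, 14]. For the Gaussian profile we show that one linear statistic accounts for all the relative entropy. Jiang [8], whose upper bound rests on representation theory, uses the corresponding idea in $L^2$.

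Section 2 contains preliminaries. Section 3 studies an auxiliary shuffle in which the bottom $k$ cards are completely mixed at each step, and Section 4 returns to the bottom-to-top shuffle.

## 2. Preliminaries.

2.1. *Basic definitions.* Positions are numbered from the top, a deck is a bijection from cards to positions, and $\pi$ is the uniform distribution on $S_n$. Let $d(t)$ be the total variation distance from $\pi$ after $t$ shuffles, and put
$$\tau_{\rm mix}(\varepsilon):=\min\{t:d(t)\le\varepsilon\}.$$
Inverting the steps of a random walk on a group does not change $d(t)$. We therefore let $\{X_t\}$ be the inverse shuffle, in which the top card is inserted at one of the bottom $k$ positions, chosen uniformly. Here $X_t(c)$ is the position of card $c$, and $X_0(c)=c$.

Put $L:=n-k$. The letter $C$ denotes positive absolute constants that may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$. For a vector $q$ indexed by $[n]$, $\|q\|$ is the Euclidean norm and $q(B):=\sum_{y\in B}q(y)$. We write $\Phi$ for the standard normal distribution function. Geometric random variables take values in $\{1,2,\ldots\}$.

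2.2. *Relative entropy.* Put $H(\nu|\nu'):=\sum\nu\log(\nu/\nu')$. We use its convexity, the chain rule and Pinsker's inequality $2\|\nu-\nu'\|_{\rm TV}^2\le H(\nu|\nu')$. If $u$ is uniform on a set $A$ of size $r$ and $u+q$ is a probability vector on $A$, then
$$H(u+q\,|\,u)=\frac1r\sum_{y\in A}\psi(rq(y)),\qquad \psi(f):=(1+f)\log(1+f)-f\le\frac{f^2+\min(|f|^3,f^2)}2.\tag{3}$$
In particular, $H(u+q|u)\le r\|q\|^2$.

A sharp entropy bound determines the total variation distance in the following way.

LEMMA 2.1. *Let $\nu=\nu_n$ be probability measures on $S_n$, and let $\mu_c$ be the law of the position of card $c$ under $\nu$. Put*
$$w(c,y):=n\mu_c(y)-1,\qquad \omega_c:=\max_y|w(c,y)|,\qquad\sigma^2:=\frac1n\sum_{c,y}w(c,y)^2.$$
*Suppose that $\max_c\omega_c\to0$, $\sum_c\omega_c^2=O(1)$, $\liminf\sigma>0$ and $H(\nu|\pi)\le\sigma^2/2+o(1)$. Then $\|\nu-\pi\|_{\rm TV}=2\Phi(\sigma/2)-1+o(1)$.*

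PROOF. For a deck $X$, put $W:=\sum_cw(c,X(c))$, so that $\mathbb E_\nu W=\sigma^2$. The rows and columns of $w$ sum to zero. Hence under $\pi$, $W$ has mean $0$ and variance $v=n\sigma^2/(n-1)$. By Bolthausen's theorem [2], the distribution function of $W/\sqrt v$ under $\pi$ differs from $\Phi$ by at most $C\sum|w|^3/(nv^{3/2})=o(1)$.

Under $\pi$, expose the cards in order of decreasing $\omega_c$. Exchanging card $c$ with a later card changes $W$ by at most $4\omega_c$, so Azuma's inequality gives $\mathbb E_\pi e^{2W}=O(1)$. Thus $e^W$ is uniformly integrable and $\log\mathbb E_\pi e^W=\sigma^2/2+o(1)$. Let $\pi'$ have density $e^W/\mathbb E_\pi e^W$ with respect to $\pi$. Then
$$H(\nu|\pi')=H(\nu|\pi)-\sigma^2+\log\mathbb E_\pi e^W\le o(1).$$
By Pinsker's inequality we may replace $\nu$ by $\pi'$. With $\zeta$ standard normal,
$$\|\pi'-\pi\|_{\rm TV}=\tfrac12\mathbb E|e^{\sigma\zeta-\sigma^2/2}-1|+o(1)=2\Phi(\sigma/2)-1+o(1).\qquad\square$$

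**3. The pool shuffle.** Call positions $1,\ldots,L$ the *queue* and positions $L+1,\ldots,n$ the *pool*. Let $R$ be the rotation $x\mapsto x-1$ modulo $n$, and let $U_1,U_2,\ldots$ be independent uniform permutations of the pool. The *pool shuffle* is
$$Z_t:=U_tR\cdots U_1R.$$
Let $P$ be the transition matrix of one card. It is doubly stochastic. A card leaves the pool through position $L+1$. Its sojourns in the pool are geometric with parameter $1/k$, and they are separated by passages of $L$ steps through the queue.

3.1. *One card.* For $\beta\ge0$ and $0\le x<1$, put
$$\Theta(\beta,x):=\beta y+\arctan\frac y{1-x},\qquad\text{where }y:=\sqrt{e^{2\beta x}-(1-x)^2}.$$
This vanishes at $x=0$ and is otherwise strictly increasing in both variables. For $\kappa\in(0,1]$ and $\beta=(1-\kappa)/\kappa$, put $a(\kappa):=2x$ if $x$ solves $\Theta(\beta,x)=2\pi$, and $a(\kappa):=2$ if there is no solution. Put $a(0):=0$. Then $a(\kappa)-1$ has the sign of $\kappa-\kappa_*$, where
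$$\Theta(\beta_*,\tfrac12)=2\pi,\qquad \beta_*\approx1.9168,\qquad\kappa_*:=\frac1{1+\beta_*}\approx0.3428.$$

LEMMA 3.1. (a) *We have $\gamma\asymp k^2/n^3$. With $T_0:=3n\lceil n^2/k^2\rceil$, the distinct roots of (1) satisfy $\sum_\lambda|\lambda|^{T_0}\le C$.*

(b) *If $k=o(n)$, then $\gamma\sim2\pi^2k(k-1)/n^3$. For large $n$, two roots have modulus $e^{-\gamma}$ and arguments $\pm(1+o(1))2\pi/n$, and all other roots $\lambda\neq1$ have $|\lambda|\le e^{-2\gamma}$.*

(c) *If $n\to\infty$ and $k/n\to\kappa$, then $a\to a(\kappa)$.*

PROOF. If $L=0$, the only root is $1$, so assume $L\ge1$. Write $\mu:=k\lambda-k+1$. A root $\lambda\ne1$ has $|\lambda|<1$ and is not positive, and at most one root is negative.

On the upper half-plane, the derivative of $L\log\lambda+\log\mu$ has negative imaginary part. Integration along segments shows that this function is injective there. At a root it equals $2\pi\mathrm ij$ for an integer $j\ge1$. Call that root $\lambda_j=e^{-g+\mathrm i\theta_j}$. Since $0<\arg\mu<\pi$,
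$$(2j-1)\pi/L<\theta_j<2j\pi/L.\tag{4}$$
Taking moduli in (1) gives
$$e^{2Lg}=(1-k(1-e^{-g}))^2+4k(k-1)e^{-g}\sin^2(\theta_j/2).\tag{5}$$
By (4), $\sin(\theta_j/2)\ge j/n$, so the right-hand side is at least $1-2kg+2e^{-g}k^2j^2/n^2$. Since $e^{2ng}\ge e^{2Lg}+2kg$, we get $e^{3ng}\ge1+2k^2j^2/n^2$, and therefore
$$|\lambda_j|^{T_0}\le(1+2j^2)^{-1}.\tag{6}$$
A negative root satisfies this bound with $j=n$. This proves (a), except for the upper bound on $\gamma$.

Let $k=o(n)$ and $\lambda=e^{z/n}$. The left-hand side of (1) tends to $e^z$ locally uniformly. By Hurwitz's theorem, for each fixed $j\geq 1$ there is a root with $z\to2\pi\mathrm ij$, and by (4) it is $\lambda_j$. Since $ng\to0$, expanding (5) gives $2ng\sim k(k-1)(2\pi j/n)^2$. Together with (6) for large $j$, this proves (b). If $\gamma n^3/k^2\to\infty$ along some sequence, then $\gamma\le1/k$ forces $k=o(n)$, contradicting (b). This completes (a), which in turn gives (c) for $\kappa=0$.

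Now let $\kappa>0$ and $\lambda=e^{-z/k}$. Roots with $\operatorname{Re}z\le1$ have $k|\lambda-1|\le1+e^{L/k}$, so for them $z$ stays bounded. Equation (1) tends to $1-z=e^{\beta z}$, of which $0$ is a simple root. By Hurwitz's theorem, $\gamma k$ tends to the minimum of $1$ and the real parts of the nonzero roots. These real parts are positive. The modulus and argument of the limiting equation show that $x\in(0,1)$ is one of them exactly when $\Theta(\beta,x)\in2\pi\mathbb Z$. This proves (c). $\square$

LEMMA 3.2. *For $t\ge C/\gamma$ and all $x,y$,*
$$|nP^t(x,y)-1|\le Ce^{-\gamma t},\qquad n|P^{t+1}(x,y)-P^t(x,y)|\le Ce^{-\gamma t}/k.$$

PROOF. The case $L=0$ is trivial. Put $u_t:=P^t(1,1)$. Let $\tilde x:=x$ for $x\le L+1$ and $\tilde x:=1$ otherwise. Since motion in the queue is deterministic,
$$P^t(x,y)=u_{t-\tilde x+\min(y,L+1)},\qquad t\ge n.$$
The return time to position 1 is $L$ plus a geometric variable, so
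$$\sum_tu_tz^t=\frac{k-(k-1)z}{k-(k-1)z-z^{L+1}}.$$

By (4), a root $\lambda\ne1$ is at distance at least $|\lambda|/L$ from the positive axis. Hence
$$|L\mu+k\lambda|=|(L+1)k\lambda-L(k-1)|\ge k|\lambda|.$$
In particular the roots are simple, and partial fractions give
$$u_t=\frac1n+\sum_{\lambda\ne1}c_\lambda\lambda^t,\qquad c_\lambda=\frac{\mu}{L\mu+k\lambda}=\frac1{L+k\lambda^{L+1}}.\tag{7}$$
The same inequality gives $L|c_\lambda|\le2$ and $k|c_\lambda||\lambda|^{L+1}\le1$, so $n|c_\lambda||\lambda|^{L+1}\le3$. The first claim now follows from Lemma 3.1(a). The second follows from the first and the recursion $u_{t+1}-u_t=(u_{t-L}-u_t)/k$. $\square$

From now on, fix an even integer $T$ with $100n^3/k^2\le T\le C/\gamma$, so large that for all $t\ge T/2$ Lemma 3.2 applies and $\frac12\le nP^t(x,y)\le\frac32$.

3.2. *Two cards.* The following is a version of Liggett's correlation inequality for symmetric exclusion [11], Chapter VIII.

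LEMMA 3.3. *For real $\varphi$ and $x\ne x'$, $\operatorname{Cov}(\varphi(Z_tx),\varphi(Z_tx'))\le0$. Moreover, for every real vector $q$,*
$$\operatorname{Var}\sum_xq(x)\varphi(Z_tx)\le2\|\varphi\|_\infty^2\|q\|^2.$$

PROOF. Let $\eta$ be a random vector with mean $m$ and nonpositively correlated coordinates. Let $U$ be an independent uniform permutation of the pool. For $x\ne x'$,
$$\mathbb E[\eta(Ux)\eta(Ux')]\le\mathbb E[m(Ux)m(Ux')]\le\mathbb E[m(Ux)]\,\mathbb E[m(Ux')],$$
since draws without replacement are nonpositively correlated. As $Z_{t+1}$ has the law of $Z_tUR$, the first claim follows by induction.

Since $\sum_x\varphi(Z_tx)$ is constant, the covariance matrix has zero row sums. Its absolute row sums are therefore twice its diagonal entries, so its norm is at most $2\|\varphi\|_\infty^2$. $\square$

Say that two cards *meet* at time $t\ge1$ if both are then in the pool. For $1/n\le\delta\le1$, by *$\delta$-boxes* we mean the parts of a partition of $[n]$ into intervals with lengths between $\delta n$ and $3\delta n$.

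LEMMA 3.4. (a) *Any two cards meet by time $T$ with probability at least $1/2$.*

(b) *Cards starting at $x<x'\le L+1$, where $x'-x\le\delta n$, meet before time $T/2$ with probability at least $1-C\sqrt\delta$.*

(c) *For any two cards, the probability that at time $T$ they are in the same $\delta$-box and have not met is at most $C\delta^{3/2}$.*

PROOF. Again assume $L\geq1$. Consider the first time $t\ge1$ at which one of the cards is in the pool. This time is at most $n$. Unless the cards meet then, the other card is at a position $D\in[1,L]$. In (b), $D=x'-x$.

Let $G$ be the sojourn of the first card. If $G>D$, the cards meet. Otherwise, the second card enters the pool $D$ steps later, when the first is at $L-D+G$. Two such rounds without a meeting replace $D$ by $D-G+G'$, where $G'$ is an independent copy of $G$. Let $J$ be the exit time from $[1,L]$ of a random walk started at $D$ with steps distributed as $G'-G$. The cards then meet by time $n+2LJ\le3nJ$.

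The steps have mean $0$, variance $2k(k-1)\ge k^2$, and probabilities proportional to $(1-1/k)^{|j|}$. Hence the walk exits at $-Y$ or $L+1+Y$, where $Y+1$ is geometric with parameter $1/k$. Optional stopping for the function $z(L+1-z)$ gives
$$2k(k-1)\mathbb EJ=D(L+1-D)+\mathbb E[Y(L+1+Y)]\le n(D+3k).$$
So the expected meeting time is at most $3n^2(D+3k)/k^2$, and Markov's inequality gives (a). It also bounds the probability of failure in (b) by $C(\delta+k/n)$. Another bound is $\mathbb P(G\le D)\le\delta n/k$. Use the first if $k\le\sqrt\delta\,n$ and the second otherwise.

For (c), apply Lemma 3.3 to the indicator of a two-point set. It shows that at time $T/2$ the cards occupy a given pair of positions with probability at most $9/n^2$. By the Markov property, the probability in (c) is therefore at most
$$\frac9{n^2}\sum_{y\ne y'\text{ in the same box}}\mathbb P(\text{the cards at }y,y'\text{ at time }T/2\text{ have not met}).$$
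Pairs within the pool contribute nothing. At most one box intersects both the pool and the queue, and it contains at most $9\delta^2n^2$ pairs. There remain at most $3\delta n^2$ pairs within the queue.

The reflection $y\mapsto L+1-y$ modulo $n$ preserves the queue and the pool, and it conjugates $R$ to $R^{-1}$. So the backward trajectories from such a pair are, after reflection, forward trajectories of the pool shuffle. By (b), each of these pairs contributes at most $C\sqrt\delta$. $\square$

3.3. *Hidden cards.* Fix $A\subseteq[n]$ with $|A|=r$, and call the cards starting in $A$ *hidden*. Put $A_t:=Z_t(A)$, and let $\mathcal G_t$ be generated by the trajectories of all other cards up to time $t$. For a real vector $q_0$ supported on $A$ with sum zero, define
$$q_t(y):=\mathbb E[q_0(Z_t^{-1}y)\,|\,\mathcal G_t].$$

Given $\mathcal G_t$, the permutations $U_1,\ldots,U_t$ are independent, and each is uniform among those consistent with the visible moves. Thus $q_t$ arises from $q_{t-1}$ by rotating it and then spreading its mass in the pool evenly over the hidden pool positions. It follows that $(A_t,q_t)$ is a Markov chain and that $\|q_t\|$ is nonincreasing. Also, by Lemma 3.3 and Jensen's inequality,
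$$\mathbb Eq_t=q_0P^t,\qquad\operatorname{Var}\langle q_t,\varphi\rangle\le2\|\varphi\|_\infty^2\|q_0\|^2.\tag{8}$$

LEMMA 3.5. *We have $\mathbb E\|q_T\|^2\le\frac12\|q_0\|^2$ and*
$$\mathbb E\|q_T\|^2\le Cr^{-1/5}\|q_0\|^2+12\,\frac nr\,\|q_0P^T\|^2.$$

PROOF. For distinct $x,x'\in A$, let $M_{xx'}$ be the event that the cards starting at $x$ and $x'$ meet by time $T$. Exchanging the two cards at their first meeting preserves probability and does not affect the other trajectories. Hence
$$\mathbb P(Z_Tx=y,\ Z_Tx'=y',\ M_{xx'}\,|\,\mathcal G_T)\quad\text{is symmetric in }x,x'.\tag{9}$$
For distinct $y,y'\in A_T$ we have
$$q_T(y)-q_T(y')=\sum_{x,x'\in A}(q_0(x)-q_0(x'))\,\mathbb P(Z_Tx=y,\ Z_Tx'=y'\,|\,\mathcal G_T).$$
By (9), the contributions of the events $M_{xx'}$ cancel. The Cauchy–Schwarz inequality then gives
$$(q_T(y)-q_T(y'))^2\le\sum_{x,x'\in A}(q_0(x)-q_0(x'))^2\,\mathbb P(Z_Tx=y,\ Z_Tx'=y',\ M_{xx'}^c\,|\,\mathcal G_T).\tag{10}$$
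A vector with sum zero on $r$ points satisfies $\sum_{x,x'}(q(x)-q(x'))^2=2r\|q\|^2$. Summing (10) and using Lemma 3.4(a) therefore proves the first claim.

Now take $\delta$-boxes, and let $\bar q_T$ be obtained by averaging $q_T$ over $A_T\cap B$ for each box $B$. Then $\|q_T\|^2=\|q_T-\bar q_T\|^2+\|\bar q_T\|^2$, where
$$\|q_T-\bar q_T\|^2=\sum_B\sum_{y,y'\in A_T\cap B}\frac{(q_T(y)-q_T(y'))^2}{2|A_T\cap B|},\qquad\|\bar q_T\|^2=\sum_B\frac{q_T(B)^2}{|A_T\cap B|}.$$
Let $E$ be the event that $|A_T\cap B|\ge r\delta/4$ for all $B$. Each of these counts has mean at least $r\delta/2$, and by Lemma 3.3 its variance is at most its mean. So $\mathbb P(E^c)\le8/(r\delta^2)$ by Chebyshev's inequality. By (10) and Lemma 3.4(c),
$$\mathbb E[\|q_T-\bar q_T\|^2;E]\le\frac2{r\delta}\cdot2r\|q_0\|^2\cdot C\delta^{3/2}\le C\sqrt\delta\,\|q_0\|^2.\tag{11}$$
By (8) and the Cauchy–Schwarz inequality in each box,
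$$\mathbb E[\|\bar q_T\|^2;E]\le\frac4{r\delta}\Big(3\delta n\|q_0P^T\|^2+\frac2\delta\|q_0\|^2\Big).$$
On $E^c$, use $\|q_T\|\le\|q_0\|$. Taking $\delta=r^{-2/5}$ finishes the proof. $\square$

For the rest of this section, fix $x\in A$ and let $q_0=\mathbf 1_{\{x\}}-\mathbf 1_A/r$. Then $q_t+\mathbf 1_{A_t}/r$ is the conditional law of $Z_tx$ given $\mathcal G_t$. Write $H(q_t)$ for its entropy relative to the uniform law on $A_t$.

PROPOSITION 3.6. *There is an absolute constant $\alpha\in(0,1/2]$ such that, for $t\ge6T$,*
$$\mathbb EH(q_t)\le r\,\mathbb E\|q_t\|^2\le Ce^{-2\gamma t}+Ce^{-\alpha r-\alpha\gamma t}.$$

PROOF. Since $\|q_t\|$ is nonincreasing and $\gamma T\asymp1$, we may take $t=jT$. By Lemma 3.5, $r\mathbb E\|q_{jT}\|^2\le r2^{-j}$. This suffices when $j>r$ or when $r$ is bounded. Assume therefore that $r$ is large, and put $b_j:=e^{2\gamma jT}\mathbb E\|q_{jT}\|^2$.

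The vectors $q_{lT}P^{(j+1-l)T}$, $0\le l\le j$, form a martingale. Since $q_{lT}$ has sum zero, we may subtract $1/n$ from every entry of the powers of $P$. By Lemma 3.2, each coordinate of the initial value is at most $Ce^{-\gamma jT}/n$ in modulus. By (8), each coordinate of the increment from $l$ to $l+1$ has variance at most $Cn^{-2}e^{-2\gamma(j-l)T}\mathbb E\|q_{lT}\|^2$. Thus
$$n\,\mathbb E\|q_{jT}P^T\|^2\le Ce^{-2\gamma jT}\Sigma_j,\qquad\Sigma_j:=1+\sum_{l\le j}b_l.$$
Lemma 3.5, applied at time $jT$, now gives
$$b_{j+1}\le r^{-1/6}b_j+C\Sigma_j/r.$$
Sum this, using $b_0\le1$ and $r^{-1/6}\le1/2$, to get $\Sigma_{j+1}\le4+(C/r)\sum_{l\le j}\Sigma_l$. By Gronwall's inequality, $\Sigma_j\le C$ for $j\le r$. Returning to the recursion, we obtain
$$b_j\le r^{-j/6}+C/r,\qquad j\le r.\tag{12}$$
For $j\ge6$ this is at most $C/r$. $\square$

For the Gaussian profile we need the sharp constant in one situation.

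PROPOSITION 3.7. *Fix $\varepsilon>0$ and let $n\to\infty$. Suppose that $\varepsilon n\le x\le L+1$, $\{1,\ldots,x\}\subseteq A$, $\gamma t\to\infty$ and $\gamma t=O(\log n)$. Then*
$$\mathbb EH(q_t)\le\frac n2\|q_0P^t\|^2+o(e^{-2\gamma t}).$$

PROOF. We first improve (8) at time $T$. Let $A'$ consist of the $\lceil\sqrt n\rceil$ positions just above $x$, and put $q_0':=\mathbf 1_{A'}/|A'|-\mathbf 1_A/r$. By (9),
$$\langle q_T-q_T',\varphi\rangle=\frac1{|A'|}\sum_{x'\in A'}\mathbb E[(\varphi(Z_Tx)-\varphi(Z_Tx'))\mathbf 1_{M_{xx'}^c}\,|\,\mathcal G_T].$$
By Lemma 3.4(b), this has second moment $o(\|\varphi\|_\infty^2)$. Since $\|q_0'\|\to0$, (8) applied to $q'$ shows that $\operatorname{Var}\langle q_T,\varphi\rangle=o(\|\varphi\|_\infty^2)$.

For $B\subseteq[n]$, split the martingale $\langle q_s,P^{t-s}\mathbf 1_B-|B|/n\rangle$, $0\le s\le t$, at the multiples of $T$. Use the bound just proved for the first increment and (8) for the others. With Lemma 3.2 and (12), this gives
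$$\operatorname{Var}q_t(B)\le Ce^{-2\gamma t}\Big(o(1)+\sum_{1\le l\le t/T}b_l\Big)=o(e^{-2\gamma t}).\tag{13}$$

Fix $\delta\le1/2$ and take $\delta$-boxes. Let $E'$ be the event that, for every box, $n|A_t\cap B|/(r|B|)$ is within $\delta$ of $1$. Choose $T'=O_\delta(1/\gamma)$ such that all entries of $nP^{T'}$ are within $\delta/2$ of $1$. Lemma 3.3 and Chebyshev's inequality give $\mathbb P(E'^c|\mathcal G_{t-T'})=O_\delta(1/r)$. Therefore
$$\mathbb E[H(q_t);E'^c]\le O_\delta(1/r)\cdot r\,\mathbb E\|q_{t-T'}\|^2=o(e^{-2\gamma t}).$$

Put $g:=q_0P^t$, and $h(y):=ng(B)/|B|$ for $y$ in the box $B$. Then $|h|\le Ce^{-\gamma t}$. On $E'$, for $y\in A_t\cap B$,
$$|r\bar q_t(y)-h(y)|\le(2/\delta)|q_t(B)-g(B)|+2\delta|h(y)|.$$
Combining this with (13), and with (11) applied from time $t-T$, we get
$$\mathbb E\Big[\frac1r\sum_{y\in A_t}(rq_t(y)-h(y))^2;E'\Big]\le(C\sqrt\delta+o(1))e^{-2\gamma t}.$$
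On $E'$ we also have $r^{-1}\sum_{y\in A_t}h(y)^2\le(1+\delta)n\|g\|^2$. Finally, by treating $|f|\le2|h|$ and $|f|>2|h|$ separately in (3),
$$\psi(f)\le h^2/2+|h||f-h|+4|h|^3+3(f-h)^2.$$
These estimates and the Cauchy–Schwarz inequality give
$$\mathbb E[H(q_t);E']\le\frac n2\|g\|^2+(C\delta^{1/4}+o(1))e^{-2\gamma t}.$$
Since $\delta$ is arbitrary, the result follows. $\square$

## 4. The bottom-to-top shuffle.

4.1. *Naming the cards.* We recover $X_t$ from the pool shuffle by giving names to the cards as it runs. Fix $0\le t_0\le t$.

- The card starting at $c\le L+1$ is named $c$ at time $0$.
- When a nameless card reaches position $L+1$, it gets the smallest unused name.
- At time $t_0$, any cards still nameless get the remaining names in increasing order from top to bottom.

Let $\hat X(c)$ be the position at time $t$ of the card named $c$.

LEMMA 4.1. *If $t_0=t$, then $\hat X$ has the law of $X_t$.*

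PROOF. Call a card *fresh* at time $t$ if it started in the pool and has not been at $L+1$ before time $t$. Condition on the sequence of names seen at $L+1$ before time $t$. It determines the queue, the contents of the pool and the set of fresh cards.

We claim that in both decks the pool is then uniformly distributed over the orders in which the fresh cards increase from top to bottom. For $\hat X$ this holds because $U_t$ is uniform. For $X_t$ it follows by induction: the property survives conditioning on the top card of the pool, removing that card, and inserting a card that is not fresh at a uniform place.

By the claim, the two sequences of names have the same transition probabilities. Hence they have the same law, and so do the decks. $\square$

Let $N_c$ be the time at which the name $c$ would be given if the third rule were omitted. Throughout this section we write
$$i:=n+1-c,\qquad m_c:=(n/i)^ae^{-2\gamma t},\qquad\Lambda:=\sum_cm_c=e^{-2\gamma(t-t_*)}.$$
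The largest of the $m_c$ is $m_n$.

If $i\ge k$, then $N_c=0$. Otherwise $N_c$ is a sum of independent geometric variables with parameters $j/k$, $i\le j<k$, and $0\le\mathbb EN_c-k\log(k/i)\le k$. Lemma 3.1(a) gives $a\le C(k/n)^3$, so $(n/k)^a\le C$. A geometric variable $G$ with parameter $j/k$ satisfies
$$\mathbb Ee^{zG/k}\le(1-z/j)^{-1}\le e^{z/j+z^2/j^2},\qquad 0\le z\le j/2.$$
Since $\gamma k\le1$, it follows that for all $c$ and all $0\le p\le\min(4,i/2)$,
$$e^{-2\gamma(t-\mathbb EN_c)}\asymp m_c,\qquad\operatorname{Var}N_c\le2k^2/i,\qquad\mathbb Ee^{-p\gamma(t-N_c)}\le Cm_c^{p/2}.\tag{14}$$

4.2. *Upper bound.* Put $S_c:=\min(N_c,t_0)$ and $\tau_c:=t-S_c$. At the stopping time $S_c$, the names $1,\ldots,c$ have all been given. Let $\mathcal H_c$ be generated by the history up to $S_c$ and the trajectories up to time $t$ of the other $n-c$ cards. The names of those cards are determined by their trajectories.

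Let $H_c$ be the entropy of the conditional law of $\hat X(c)$ given $\mathcal H_c$, relative to the uniform law on the $c$ positions left by those cards. Let $\nu$ be the law of $\hat X$. Exposing $\hat X(n),\hat X(n-1),\ldots$ in turn, we get from the chain rule and convexity that
$$H(\nu|\pi)\le\sum_c\mathbb EH_c.\tag{15}$$
From time $S_c$ on we are in the setting of Section 3.3, with the cards named $1,\ldots,c$ hidden. By the strong Markov property and Proposition 3.6, on $\{\tau_c\ge6T\}$,
$$\mathbb E[H_c\,|\,\text{history up to }S_c]\le Ce^{-2\gamma\tau_c}+Ce^{-\alpha c-\alpha\gamma\tau_c}.\tag{16}$$

Now let $t\geq 6T$ and take $t_0:=t-6T$, so that always $\tau_c\ge6T$. Apply (14) with $p=2$ for $i\ge4$, with $p=1/2$ for $i\le3$, and with $p=\alpha$. This gives
$$\sum_c\mathbb Ee^{-2\gamma\tau_c}\le C\Lambda+Cm_n^{1/4},\qquad\sum_c\mathbb Ee^{-\alpha c-\alpha\gamma\tau_c}\le Cm_n^{\alpha/2}.\tag{17}$$
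By Lemma 4.1, $\hat X$ and $X_t$ can be coupled to agree unless $N_n>t_0$, and
$$\mathbb P(N_n>t_0)\le ke^{-t_0/k}\le(Cm_n)^{1/a}.\tag{18}$$
Recall that $a\le2$ and $m_n\le\Lambda$. By (15)–(18) and Pinsker's inequality,
$$d(t)\le Ce^{-\alpha\gamma(t-t_*)/2}\qquad\text{for }t\ge\max(t_*,6T).\tag{19}$$

4.3. *Profiles and lower bounds.* The two sides of $\kappa_*$ need separate treatments.

4.3.1. *The Gaussian range.* Suppose that $\limsup k/n\le\kappa_*$ and that $\gamma(t-t_*)$ is bounded. Keep $t_0=t-6T$. By Lemma 3.1(c), $\limsup a\le1$, so
$$m_n=\Lambda\Big/\sum_{i=1}^ni^{-a}\to0.$$
By (18), $d(t)=\|\nu-\pi\|_{\rm TV}+o(1)$. We check the hypotheses of Lemma 2.1 for $\nu$, using its notation. Lemma 3.2 gives $\omega_c^2\le C\mathbb Ee^{-2\gamma\tau_c}$. Hence by (14) and (17), $\max_c\omega_c\to0$ and
$$\sigma^2\le\sum_c\omega_c^2\le C\Lambda+o(1).$$

Fix $\varepsilon\in(0,1/2)$ and put $I:=\lceil2\varepsilon^{-4}\rceil$. For $i>I$, let $F_c:=\{|N_c-\mathbb EN_c|\le\varepsilon k\}$, with complement $\bar F_c$. By (14) and the Cauchy–Schwarz inequality,
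$$\mathbb P(\bar F_c)\le\varepsilon^2,\qquad\mathbb E[e^{-2\gamma\tau_c};\bar F_c]\le C\varepsilon m_c.\tag{20}$$
On $F_c$ we have $e^{-2\gamma(t-N_c)}\asymp m_c\to0$. So for large $n$, $S_c=N_c$ on $F_c$. At that time the card named $c$ is at $x_c:=\min(c,L+1)$, and the $n-c$ cards that get larger names are all below it.

We next bound $\sigma$ from below. Since $\gamma k<1$ for large $n$, some root $\lambda$ of (1) has $|\lambda|=e^{-\gamma}$. By (1), $|\lambda-1|\le C/k$, and $\varphi(x):=\lambda^{-\tilde x}$ satisfies
$$P\varphi=\lambda\varphi,\qquad\sum_x\varphi(x)=0,\qquad1\le|\varphi|\le C.$$
Thus $\sum_y\mu_c(y)\varphi(y)$ is the mean of $\lambda^{\tau_c}$ times the value of $\varphi$ at the position of card $c$ at time $S_c$. On $F_c$, this variable has modulus $\asymp\sqrt{m_c}$ and varies by at most $C\varepsilon\sqrt{m_c}$. By (20), $\bar F_c$ contributes at most $C\varepsilon\sqrt{m_c}$. Taking for $\varepsilon$ a small absolute constant, we find for $i>I$ that
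$$m_c\le C\Big|\sum_y\mu_c(y)\varphi(y)\Big|^2\le Cn\|\mu_c-1/n\|^2.$$
Summing gives $\sigma^2\ge\Lambda/C-o(1)$.

It remains to bound the entropy, now with $\varepsilon$ arbitrary. By (14), (16) and (17), the terms of (15) with $i\le I$ or $c<\varepsilon n$ sum to at most $C\varepsilon\Lambda+o(1)$. For the other terms, let $q_0$ be the initial vector of Section 3.3 at time $S_c$, and put $g_c:=q_0P^{\tau_c}$. Use Proposition 3.7 on $F_c$; its error is uniform, since it holds along every admissible sequence. Use (16) and (20) on $\bar F_c$. This gives
$$H(\nu|\pi)\le\frac n2\sum_{c\ge\varepsilon n,\ i>I}\mathbb E\|g_c\|^2+C\varepsilon\Lambda+o(1).$$

The rows of $P$ indexed by $L+2,\ldots,n$ are equal, so $q_0P$ is constant on $F_c$. By the second bound in Lemma 3.2, each coordinate of $g_c$ therefore varies by at most $C\varepsilon\sqrt{m_c}/n$ on $F_c$. With (20), this gives
$$n\mathbb E\|g_c\|^2\le n\|\mathbb Eg_c\|^2+C\varepsilon m_c.$$
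Now $\mathbb Eg_c=\mu_c-\bar\mu_c$, where $\bar\mu_c:=(\mu_1+\cdots+\mu_c)/c$. The usual updating formula for a sum of squared deviations gives
$$\sum_{c=2}^n\frac c{c-1}\|\mu_c-\bar\mu_c\|^2=\sum_{c=1}^n\|\mu_c-\bar\mu_n\|^2=\frac{\sigma^2}n.$$
As $\varepsilon$ is arbitrary, $H(\nu|\pi)\le\sigma^2/2+o(1)$, and Lemma 2.1 applies.

To express the answer in terms of the original shuffle, put
$$\sigma_t^2:=n\sum_{c,y}\big(\mathbb P(X_t(c)=y)-1/n\big)^2.$$
Inverting the shuffle does not change this quantity. A card that has reached $L+1$ by time $t_0$ has the same name in $\hat X$ and in $X_t$. The expected number of initially nameless cards that have not done so is at most $ke^{-t_0/k}$, and $P^{6T}\le2/n$ entrywise. So for every $y$,
$$\sum_c|\mathbb P(X_t(c)=y)-\mu_c(y)|\le4ke^{-t_0/k}/n.$$
Hence $|\sigma_t-\sigma|\le4ke^{-t_0/k}\to0$ by (18).

Finally, let $k=o(n)$. Then $a\to0$, so $\Lambda\sim ne^{-2\gamma t}$, and by (14) the cards $c>L+1$ contribute $o(1)$ to $\sigma^2$. For $c\le L+1$, (7) and Lemma 3.1 give, uniformly,
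$$n\mu_c(y)-1=2e^{-\gamma t}\big(\cos(t\theta_1+2\pi(y-c)/n)+o(1)\big).$$
Thus $\sigma^2\sim2ne^{-2\gamma t}$. We have proved the following.

THEOREM 4.2. *Let $n\to\infty$ with $\limsup k/n\le\kappa_*$, and let $t=t_*+O(1/\gamma)$. Then $\sigma_t\asymp e^{-\gamma(t-t_*)}$ for large $n$, and*
$$d(t)=2\Phi(\sigma_t/2)-1+o(1).$$
*If $k=o(n)$, then for every real $s$,*
$$d\Big(\Big\lfloor\frac{\log n+2s}{2\gamma}\Big\rfloor\Big)\to2\Phi\big(e^{-s}/\sqrt2\big)-1.$$

For $k=2$ this is the total variation profile of [8].

4.3.2. *The Poisson range.* Suppose that $k/n\to\kappa>\kappa_*$. Put $\beta=(1-\kappa)/\kappa$ and $t=\lfloor k\log k+sk\rfloor$. Here constants may depend on $s$ and $\kappa$. We have $m_c\le Ci^{-a}$ with $a\to a(\kappa)>1$, so only the last few cards should matter.

Their limit is as follows. Let $\xi_1<\xi_2<\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{x-s}\,dx$. Consider a particle that moves at unit speed from $\beta$ to $0$, waits for an exponential time of mean $1$, and then starts again from $\beta$.

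- For each $\xi_i>0$, run an independent such particle for time $\xi_i$. Let $V_i$ be its position if it is moving, and an independent uniform point of $[\beta,\beta+1]$ if it is waiting.
- If exactly $j$ of the $\xi_i$ are negative, let $V_1>\cdots>V_j$ be the ordered values of $j$ independent uniform points of $[\beta,\beta+1]$.

Let $D_\kappa(s)$ be the total variation distance between the law of $(V_i)_{i\ge1}$ and that of a sequence of independent uniform points of $[0,\beta+1]$. It is the increasing limit of the corresponding distances $D^I$ for $(V_1,\ldots,V_I)$.

Take $t_0=t$, so that $\hat X$ has the law of $X_t$, and fix $I\ge4$. Let $d^I$ be the distance from uniformity of the joint position of the $I$ cards with the largest names. The event $F:=\{N_{n+1-I}\le t-6T\}$ is determined by their trajectories, and $\mathbb P(F^c)\le CI^{-a}$ by (14).

These trajectories are $\mathcal H_c$-measurable for $c\le n-I$, so the argument for (15) applies conditionally on them. Consider the conditional entropy of the other cards, relative to the uniform arrangement of the remaining positions. By (14) and (16), its expectation on $F$ is at most
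$$\sum_{c\le n-I}\mathbb E[H_c;\tau_c\ge6T]\le C\sum_{i>I}i^{-a}+CI^{-a\alpha/2}.$$
Pinsker's inequality gives
$$\lim_{I\to\infty}\limsup_{n\to\infty}|d(t)-d^I|=0.\tag{21}$$

To find $d^I$, work on the event $\{N_{n-I}<t\}\supseteq F$ and follow the $I$ cards that are nameless at time $N_{n-I}$. At each step, each of those in the pool is placed at $L+1$ with probability $1/k$. Making these exclusive events independent changes the law of a step by $O(I^2/k^2)$, and $(t-N_{n-I})/k$ is tight. So at a cost of $o(1)$ in total variation we may take all their sojourns to be independent geometric variables. We may also take the positions of those in the pool at time $t$ to be independent and uniform.

Say that random integer vectors converge *locally* if they converge in total variation after we add independent uniform $[0,1]$ variables to the coordinates and divide by $k$. The geometric and uniform variables just described converge locally. By the limit law for the coupon collector's problem [5], $(t-N_{n+1-i})/k\to\xi_i$ in distribution for each $i$. Since $N_{n-I}$ is $N_{n-I-1}$ plus an independent geometric variable with parameter $(I+1)/k$, the convergence of $t-N_{n-I}$ to $\xi_{I+1}$ is also local.

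Local convergence is preserved by dropping coordinates, by restriction to a polyhedron, and by integer affine maps of determinant $\pm1$. Here the linear parts are fixed and the constant terms divided by $k$ must converge. Each assertion follows on approximating the limiting density in $L^1$ by a continuous function of compact support.

Now specify, for each of the $I$ cards, its name, its number of completed sojourns and whether it is in the pool at time $t$. This defines a polyhedron in the above variables. Finitely many such polyhedra cover all but an arbitrarily small probability. On each of them, the position of a card in the queue is its last sojourn time plus an integer affine function of $t-N_{n-I}$ and its earlier sojourn times. Replacing that last sojourn time by the position is a map of determinant $1$. Hence the positions of the $I$ cards converge locally.

Given $\xi_{I+1}$, the differences $\xi_{I+1}-\xi_i$, $i\le I$, are the ordered values of $I$ independent exponential variables. These match the limiting first sojourns. So the limit is the law of $(V_1,\ldots,V_I)$ restricted to $\{\xi_{I+1}>0\}$. Under $\pi$, the $I$ positions converge locally to independent uniform points. Therefore $\limsup_n|d^I-D^I|\le C/I$, and (21) gives the following.

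THEOREM 4.3. *If $n\to\infty$ and $k/n\to\kappa\in(\kappa_*,1]$, then for every real $s$,*
$$d(\lfloor k\log k+sk\rfloor)\to D_\kappa(s).$$

4.4. *The mixing time.* Fix $\varepsilon\in(0,1)$. By (19), $\tau_{\rm mix}(\varepsilon)\le t_*+C_\varepsilon/\gamma$. Suppose that the matching lower bound fails. Then $\gamma(t_*-\tau_{\rm mix}(\varepsilon))\to\infty$ along a sequence with $n\to\infty$, and we may assume that $k/n\to\kappa$.

If $\kappa\le\kappa_*$, this contradicts Theorem 4.2 at $t=\lfloor t_*+s/\gamma\rfloor$ for a sufficiently negative constant $s$.

If $\kappa>\kappa_*$, then $t_*=k\log k+O(k)$ and $1/\gamma\asymp k$. Choose $I$ with $1/I!<(1-\varepsilon)/2$. For sufficiently negative $s$ and large $n$, the coupon collector's limit gives $N_{n+1-I}>k\log k+sk$ with probability at least $(1+\varepsilon)/2$. On that event the last $I$ cards are in their original relative order at time $\lfloor k\log k+sk\rfloor$. Under $\pi$ this order has probability $1/I!$. So the distance at that time exceeds $\varepsilon$, again a contradiction.

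By (2), $\gamma t_*\ge\frac12\log n$ and $t_*\sim\max(k,1/(2\gamma))\log n$. With Lemma 3.1, we arrive at the main result.

THEOREM 4.4. *For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $2\le k\le n$, the bottom-to-top shuffle satisfies*
$$|\tau_{\rm mix}(\varepsilon)-t_*|\le C_\varepsilon\,n^3/k^2.$$
*There is cutoff for every sequence $k=k(n)$, and*
$$\tau_{\rm mix}(\varepsilon)\sim\begin{cases}\dfrac{n^3}{4\pi^2k(k-1)}\log n,&k=o(n),\\[3mm]\dfrac{\kappa}{a(\kappa)}\,n\log n,&k/n\to\kappa\in(0,\kappa_*],\\[3mm]\kappa\,n\log n,&k/n\to\kappa\in[\kappa_*,1].\end{cases}$$

EXAMPLES. (a) For $k=\lfloor0.9n\rfloor$ the cutoff is at $0.9\,n\log n$, strictly earlier than for the random-to-top shuffle.

(b) Let $k=\lfloor\kappa_*n\rfloor$. The nonreal roots of $1-z=e^{\beta_*z}$ are simple, and (1) perturbs this equation by $O(1/n)$ on bounded sets. So $a=1+O(1/n)$, and (2) gives
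$$\tau_{\rm mix}(\varepsilon)=\kappa_*n(\log n+\log\log n)+O(n).$$

(c) The choice $k\sim\kappa_*n$ is asymptotically the fastest. Only $0<\kappa<\kappa_*$ needs checking. Put $x=a(\kappa)/2<1/2$ and $v=\beta x$. As a function of $(v,x)$, $\Theta$ increases in $v$ and has
$$\frac{\partial\Theta}{\partial x}=\frac{x^2-v(e^{2v}-1+x)}{x^2y}.$$
This derivative is negative when $v=\beta_*/2$. So $\Theta=2\pi$ and $x<1/2$ force $v<\beta_*/2$. Hence $\kappa/a(\kappa)=1/(2x+2v)>\kappa_*$.
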